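\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb R}
\newcommand{\jr}{\langle r\rangle}

\begin{document}
\title{\bf Positive Ricci curvature on vector bundles\\ after a bounded stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be the total space of a vector bundle of rank at least $180$ over a closed manifold of nonnegative Ricci curvature. We show that $E\times\R^3$ admits a complete metric of positive Ricci curvature. In particular, every vector bundle of rank at least $\max\{n+3,183\}$ over the $n$-torus carries such a metric.
\end{abstract}

\section{Introduction}
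By the soul theorem, every complete open manifold with $sec\ge0$ is a vector bundle over a closed one. The converse fails badly when the base has large first Betti number~\cite{OW,BK1,BK2}. Over a torus, for instance, only finitely many bundles of any given rank carry complete metrics with $sec\ge 0$.

Ricci curvature is more flexible. J.~Nash and L.~B\'erard-Bergery~\cite{Nash,BB1} obtained $\Ric>0$ on all bundles of rank $\ge2$ over a closed manifold with $\Ric>0$. If the base $B$ only has $\Ric\ge0$, then $B\times\R^3$ has $\Ric>0$ by~\cite{BB2}, while M.~Anderson~\cite{And} excluded the bundles of rank $\le2$ over tori.

I.~Belegradek and G.~Wei~\cite{BW1} found metrics with $\Ric>0$ on large multiples of a complex line bundle over a nilmanifold, and asked whether most vector bundles over tori, or over closed manifolds with $\Ric\ge0$, carry such metrics. In~\cite{BW2} they gave a stable answer: for each such bundle $E$, the product $E\times\R^p$ has $\Ric>0$ when $p$ is large. Their $p$ depends on the base and on the bundle, and they raised the problems of finding a realistic bound for $p$ and of finding obstructions when $p$ is small. We show that $p$ is bounded by an absolute constant, and that $p=3$ works in all but finitely many ranks.

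\begin{thm}\label{main}
Let $B$ be a closed manifold with $\Ric\ge0$, and let $E$ be the total space of a real vector bundle of rank $k\ge180$ over $B$. Then $E\times\R^3$ admits a complete Riemannian metric of positive Ricci curvature.
\end{thm}

There is no restriction on $\dim B$, which may be much larger than $k$. The number $180$ is not optimized.

\begin{cor}\label{cor1}
If $E$ is the total space of any vector bundle over any closed manifold with $\Ric\ge0$, then $E\times\R^p$ admits a complete metric with $\Ric>0$ for every $p\ge183$.
\end{cor}

\begin{cor}\label{cor2}
Over a closed $n$-manifold with $\Ric\ge0$, every vector bundle of rank at least $\max\{n+3,183\}$ admits a complete metric with $\Ric>0$.
\end{cor}

Thus the question of~\cite{BW1} has a positive answer for \emph{all} bundles of rank $\ge183$ with three independent sections. We do not settle it in lower ranks, or for bundles with fewer sections. Theorem~\ref{main} does not extend to nilmanifolds. Indeed, a product of $j$ Heisenberg $3$-manifolds has fundamental group of growth degree $4j$, so by Milnor's estimate~\cite{Mil} no bundle of rank $<j$ over it has $\Ric\ge0$.

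We now describe the construction. In~\cite{BW2} the whole fiber of $E$ is shrunk at infinity, in order to make the curvature of a connection negligible. Each shrinking direction lowers the radial Ricci curvature, and has to be paid for with Euclidean factors. We instead let the fiber expand, so that it pays for a bounded number of rapidly shrinking directions.

Off a subset of codimension three in $B$ the structure group reduces to $O(2)$, and there only one circle in the fiber has to be short. We concentrate the rest of the curvature of the connection in a very thin neighborhood of this subset. Over that neighborhood we delete all of the fiber except for a thin tube, which does not affect the topology. The main analytic step is to make the resulting boundary convex while keeping a weighted Ricci tensor positive. Finally, the weight becomes the radius of a $2$-sphere that collapses along the boundary, and this produces the factor $\R^3$.

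Several ingredients have precedents. The initial metric is a warped product of the kind introduced by Wei~\cite{Wei}. The behavior of weighted Ricci curvature under warped products and quotients is taken from J.~Lott~\cite{Lott}. Lemma~\ref{collar} is a variant of G.~Perelman's doubling argument~\cite{Per}. Collapsing a small sphere along the boundary of a hole goes back to J.~Sha and D.~Yang~\cite{SY}, and a small warped sphere is used to change cone angles in~\cite{HNW,Zhou}. Other surgery results for weighted Ricci curvature can be found in~\cite{RT}.

Sections~\ref{sec:weights} and~\ref{sec:remove} contain general facts on weighted metrics. The construction is carried out for the trivial bundle in sections~\ref{sec:metric} and~\ref{sec:domain}, and the bundle is twisted in section~\ref{sec:twist}. The results above are proved in section~\ref{sec:proofs}. In the Appendix we construct the local model used in section~\ref{sec:remove}.

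\section{Setting up weights and scales}\label{sec:weights}
The letters $C$ and $\kappa$ denote positive constants that may change from line to line. A \emph{weighted metric} on an $m$-manifold $X$ is a pair $(g,h)$, where $h$ is a positive function. Put
\[
\Ric^{h,q}=\Ric-q\,\frac{\Hess h}{h},\qquad \Ric^h=\Ric^{h,1},\qquad
\Delta^hu=\Delta u+\langle d\log h,du\rangle .
\]
If $g_1=e^{2u}g$, $h_1=e^{-(m-2)u}h$ and $\psi=\log h$, then the Hessian of $u$ cancels from the conformal change formula, and
\begin{equation}\label{conf}
\Ric^{h_1}_{g_1}=\Ric^h_g-(\Delta^hu)g+(m-1)\big(du\otimes d\psi+d\psi\otimes du-(m-2)\,du\otimes du\big).
\end{equation}

The next lemma (cf.~\cite{Lott}) absorbs into the weight the mean curvature term of O'Neill's formula, which in~\cite{BW1} is estimated directly.

\begin{lem}\label{quot}
Let $Z$ be a nowhere zero Killing field with $Zh=0$. Give the local orbit space the submersion metric and the weight $\bar h=(h|Z|)^{1/2}$. Then $\Ric^{\bar h,2}$ is at least the restriction of $\Ric^h$ to horizontal vectors.
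\end{lem}
\begin{proof}
By~\cite[9.36]{Bes}, this restriction is at most $\Ric-\Hess|Z|/|Z|-\Hess h/h$, computed on the orbit space. Also
\[
2\,\frac{\Hess\bar h}{\bar h}=\frac{\Hess h}{h}+\frac{\Hess|Z|}{|Z|}-\frac12\Big(d\log\frac{h}{|Z|}\Big)^2.\qedhere
\]
\end{proof}

We shall work on a noncompact manifold, at a length scale $\rho$ that varies from point to point. Given a positive function $\rho$, put $\hat g=\rho^{-2}g$. A \emph{uniform} neighborhood of a set is one that contains all points within some fixed $\hat g$-distance of it. We call $(X,g,h)$ \emph{bounded} if
\begin{itemize}
\item $g$ is complete, and $\partial X$ has a uniform normal collar;
\item the curvature of $\hat g$, the second fundamental form of $\partial X$ in $\hat g$, $d\log\rho$ and $d\log h$ are $\hat g$-bounded, and so is each of their covariant derivatives.
\end{itemize}
A properly embedded submanifold $Y$ with $\partial Y=Y\cap\partial X$ is \emph{bounded} if its second fundamental form is bounded in the same sense, its angle with $\partial X$ is bounded below, and it has a uniform tubular neighborhood. Two metrics, weights or scales are \emph{equivalent} if their ratio is bounded above and below, and has $\hat g$-bounded derivatives of each order. Bounded vector fields, diffeomorphisms and tubular neighborhoods are defined similarly.

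We say that $\Ric^{h,q}$ is \emph{uniformly positive} on a set if it is $\ge\kappa\hat g$ there. We say that $\partial X$ is \emph{uniformly convex} if its principal curvatures in $g$ are $\ge\kappa/\rho$.

If we divide $g$ by the number $\rho(x)^2$ and $h$ by $h(x)$, then bounded data near $x$ lie in a $C^\infty$-bounded family independent of $x$. Therefore the small parameters of a local construction can be chosen just as on a compact manifold.

\begin{lem}\label{collar}
Let $(X,g,h)$ be bounded with uniformly convex boundary, and let $\Ric^{h,q}$ be uniformly positive on a uniform neighborhood $O$ of $\partial X$. For all large $K$ and all sufficiently small $\varepsilon\ge0$, one can change $g$ inside $O$ to an equivalent metric for which $\Ric^{h,q}$ is still uniformly positive on $O$, and which on some uniform collar equals
\begin{equation}\label{normal}
e^{-2\varepsilon t-Kt^2}\rho_0^2\,(dt^2+\gamma).
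\end{equation}
Here $\rho_0$ and $\gamma$ do not depend on $t$, and are equivalent to the restrictions of $\rho$ and $\hat g$ to $\partial X$, with bounds independent of $K$.
\end{lem}
\begin{proof}
Let $t\in[0,t_0]$ be the $\hat g$-distance to $\partial X$, so that $g=\rho(t,y)^2dt^2+g_t$. Fix a smooth convex function $\Lambda_1$ that is constant for $t\le1$ and equals $t$ for $t\ge2$. For small $\tau$ let $\Lambda(t)=\tau\Lambda_1(t/\tau)$, and consider
\[
e^{2v(t)}\big(\rho(\Lambda(t),y)^2dt^2+g_{\Lambda(t)}\big).
\]
Suppose that $|v|,|v'|\le1$. The terms of $\Ric^{h,q}$ that involve $\Lambda''$ or $v''$ have the form $\Lambda''P_1-v''P_2$. Here
\[
P_1=-\tfrac12\operatorname{tr}(g_t^{-1}\partial_tg_t)\,dt^2-\tfrac12\rho^{-2}\partial_tg_t,\qquad P_2=(m-2)\,dt^2+\hat g,
\]
with coefficients evaluated at $\Lambda(t)$. Both tensors are uniformly positive, the first one by convexity. All other terms are bounded independently of $\tau$ and $v$.

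For $\varepsilon\le\tau$ set $v=-\varepsilon t-Kt^2/2$ on $[0,2\tau]$. If $K$ is large and $K\tau$ is small, this gives uniform positivity on $[0,2\tau]$. Extend $v$ so that it vanishes near $t_0$, and so that $|v|$, $|v'|$ and $\max\{v'',0\}$ tend to zero with $\tau$. On $[2\tau,t_0]$ we have $\Lambda=t$, so $\Ric^{h,q}$ drops there by an arbitrarily small multiple of $\hat g$.
\end{proof}

\section{Removing a submanifold}\label{sec:remove}
\begin{prop}\label{drill}
Let $(X,g,h)$ be bounded, with uniformly convex (possibly empty) boundary. Let $Y$ be a bounded submanifold of positive dimension and of codimension $c\ge3$. Let $X'$ be the complement of a bounded tubular neighborhood of $Y$, with corners rounded. Suppose that $\Ric^h$ is uniformly positive on a uniform neighborhood $O$ of $\partial X\cup(X\setminus X')$.

Then $X'$ has an equivalent weighted metric $(g',h')$, equal to $(g,h)$ outside $O$, such that $\partial X'$ is uniformly convex and $\Ric^{h'}$ is uniformly positive on $O\cap X'$. If the data are invariant under a compact group, so is $(g',h')$.
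\end{prop}
\begin{proof}
Apply Lemma~\ref{collar} with $\varepsilon>0$, and replace $\rho$ by an equivalent scale so that $\hat g=dt^2+\gamma$ near $\partial X$. A bounded inward vector field tangent to $Y$ defines a collar in which $Y$ is a product. By uniqueness of collars, after a bounded diffeomorphism supported near $\partial X$ we may assume that $Y$ is a product in the collar of (\ref{normal}).

Let $d$ be the $\hat g$-distance to $Y$. Near $Y$ write $g=g_{\mathcal N}+g_{\mathcal H}$, where $\mathcal N$ is tangent to the normal discs of $Y$ and $\mathcal H=\mathcal N^\perp$. Take $A,b,H,x_0,\alpha$ from Lemma~\ref{model}. For small $d_0$ and much smaller $\tau$, define on $\{x_0\tau\le d\le d_0\}$
\[
g'=A(d/\tau)^2g_{\mathcal N}+b(d/\tau)^2g_{\mathcal H},\qquad h'=H(d/\tau)\,h .
\]
When $d/\tau$ is large, this is the conformal change (\ref{conf}) with $u=\alpha(\tau/d)^{1/2}$. Cut $u$ off on $\{d_0\le d\le2d_0\}$. This changes $\Ric^h$ there by $O(\tau^{1/2})\hat g$.

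We have $\rho^2\Delta^hd=(c-1)/d+O(1)$ and $c\ge3$. Hence, for $d\le d_0$,
\[
-\rho^2\Delta^hu\ge\big(\tfrac14-Cd\big)\,u/d^2 .
\]
The last term of (\ref{conf}) has $\hat g$-norm at most $C(d+u)u/d^2$. So we can fix $d_0$ small and $x_1$ large, independently of $\tau$, such that the change increases $\Ric^h$ on $\{x_1\tau\le d\le d_0\}$.

On $\{x_0\tau\le d\le x_1\tau\}$, rescale $g'$ near a point $x$ by $(\tau\rho(x))^{-2}$, and divide $h'$ by $h(x)$. As $\tau\to0$, the result converges smoothly, and uniformly in $x$, to the model of Lemma~\ref{model}. Thus for a fixed small $\tau$ the tensor $\Ric^{h'}$ is uniformly positive, and the new face $\{d=x_0\tau\}$ is uniformly convex.

Near $\partial X$ the metric $\rho^{-2}g'$ is independent of $t$, and $\partial_t$ is orthogonal to the levels of $t$. So the old face is totally geodesic for $\rho^{-2}g'$. Since $\partial_t\log\rho=-\varepsilon$ along it, it is uniformly convex for $g'$.

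The two faces meet orthogonally. Near them choose bounded, uniformly strictly concave defining functions $t_1,t_2\ge0$. Replace $\min\{t_1,t_2\}\ge0$ by $M(t_1,t_2)\ge0$, where $M$ is a smooth concave approximation of the minimum with $\partial_iM\ge0$ and $\partial_1M+\partial_2M=1$. This rounds the corner and keeps uniform convexity. A bounded diffeomorphism supported in $O$ identifies the resulting domain with $X'$. The vector fields used above can be averaged over a compact group, and the other steps respect symmetries.
\end{proof}

\section{Defining the initial metric}\label{sec:metric}
From now on $(B,g_B)$ is a closed $n$-manifold with $\Ric\ge0$, $n\ge1$, and $\xi$ is a Euclidean vector bundle of rank $k\ge180$ over $B$ with total space $E$.

Embed $B$ smoothly in some $\R^N$, and extend $\xi$ to a tubular neighborhood $\mathcal U$. Choose a cubical lattice so fine that the union $\mathcal K$ of the closed cubes meeting $B$ lies in $\mathcal U$. Let $\{x_j=0\}$, $j=1,\dots,J$, be the hyperplanes that bisect these cubes parallel to their faces. Here each $x_j$ is a coordinate minus a constant. After a generic translation of the lattice, $B$ is transverse to all intersections of these hyperplanes. Put $B_I=B\cap\{x_j=0,\ j\in I\}$. By compactness there is $\varepsilon_*\in(0,1)$ with the following property.
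\begin{quote}
$(*)$ If $y\in B$ and $|x_j(y)|\le\varepsilon_*$ for all $j\in I$, then $B_I\ne\emptyset$, the distance from $y$ to $B_I$ is at most $C\max_{j\in I}|x_j(y)|$, and the $dx_j$, $j\in I$, are uniformly independent on $T_yB$.
\end{quote}
Let $\mathcal I$ be the set of triples $I$ with $B_I\neq\emptyset$. For $I\in\mathcal I$, let $d_I^2$ be a smooth function on $B$ that equals the squared distance to $B_I$ near $B_I$ and is positive elsewhere.

Let $X=B\times S^1\times\R^{k+1}$. Write the points of $\R^{k+1}$ as $(v,w)\in\R^k\times\R$, and call $\{v=0\}$ the \emph{axis}. The group $G=O(k)\times O(2)$ acts on $v$ and on $S^1$. Let $r=|(v,w)|$ and $\jr=(1+r^2)^{1/2}$. For $0<\lambda\le\varepsilon_*/2$ put
\[
a=\jr^{-1/(100n)},\qquad\rho=\lambda\jr^{-5/2},\qquad h=\jr^{-11/2},\qquad\varphi=r\jr^{-1/2},
\]
\[
g_0=a^2g_B+\rho^2d\theta^2+dr^2+\varphi^2ds_k^2 .
\]
This $\rho$ is our scale. The $O(k)$-orbits are round spheres of radius $f=\varphi|v|/r$.

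Let $b_1,\dots,b_{n+2}$ be the decay exponents: $1/(100n)$ taken $n$ times, $5/2$, and $11/2$. The tensor $\Ric^h$ is diagonal. Its eigenvalues, multiplied by $\jr^4$, are bounded below by
\begin{align*}
&\tfrac k4(r^2+6)-\textstyle\sum_i b_i\big((b_i+1)r^2-1\big)&&\text{along }\partial_r,\\
&b_j\big(k+1+(\tfrac k2-1-\textstyle\sum_ib_i)r^2\big)&&\text{along $B$ and $S^1$},\\
&\tfrac14(r^2+6)&&\text{along }S^k .
\end{align*}
Since $\sum b_i(b_i+1)<45\le k/4$ and $\sum b_i<9$, we get
\begin{equation}\label{g0}
\Ric^h\ge\kappa\jr^{-2}g_0
\end{equation}
with $\kappa$ independent of $\lambda$. This is the only place where the size of $k$ matters.

Next we concentrate curvature near the axis and near the $B_I$. Put $\nu=9/10$ and
\[
D_0=f^2,\quad \ell_0=\jr^{1/2},\qquad D_I=a^2d_I^2,\quad\ell_I=a\qquad(I\in\mathcal I).
\]
Letting $i$ run over $\{0\}\cup\mathcal I$, define
\[
s_i=(\rho^2+D_i)^{1/2},\qquad\sigma=\Big(a^{-2}+\sum s_i^{-2}\Big)^{-1/2},\qquad u=\alpha_0\sum(\rho/s_i)^\nu .
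\]
The function $\sigma$ is comparable to the smallest of $a$ and the $s_i$, and $\kappa\rho\le\sigma\le a$. Let $(g_1,h_1)$ be the conformal change (\ref{conf}) of $(g_0,h)$.

\begin{lem}
If $\alpha_0>0$ and then $\lambda$ are chosen small enough, then
\begin{equation}\label{margin}
\Ric^{h_1}\ge\kappa\,\rho^\nu\sigma^{-2-\nu}g_1 .
\end{equation}
\end{lem}
\begin{proof}
We compute in $g_0$, with constants independent of $\lambda$. We have $s_i\le C\ell_i$, and we claim that
\begin{equation}\label{Di}
|\nabla D_i|^2\le4D_i(1+Cs_i/\ell_i),\qquad\Delta^hD_i\ge6-Cs_i/\ell_i .
\end{equation}
For $i=I$ this holds because $B_I$ has codimension three. For $i=0$ let $y=|v|/r$. Since $1-\varphi'^2=O(\varphi^2/\jr)$, we have
\begin{align*}
|\nabla f|^2&=1-y^2(1-\varphi'^2)\le1,\\
\Delta^hf^2&=2k-2(k+1)y^2(1-\varphi'^2)+O(f^2/\jr^2)=2k+O(f^2/\ell_0^2).
\end{align*}
This proves (\ref{Di}).

Let $G_i=(\rho/s_i)^\nu\le1$. Note that $|d\log\rho|+|d\log h|\le C/\ell_i$ and $|\Delta^h\log\rho|\le C/\ell_i^2$. So (\ref{Di}) gives
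\[
-\Delta^hG_i\ge\big(\nu(1-\nu)-Cs_i/\ell_i\big)G_i/s_i^2,\qquad|\nabla G_i|\le CG_i/s_i .
\]
By (\ref{conf}),
\[
\Ric^{h_1}\ge\Ric^h+\alpha_0\sum\big(\nu(1-\nu)-C\alpha_0-Cs_i/\ell_i\big)\rho^\nu s_i^{-2-\nu}\,g_0 .
\]
Fix $\alpha_0$ small. The $i$th summand is then at least $\kappa\rho^\nu s_i^{-2-\nu}-C\rho^\nu\ell_i^{-2-\nu}$, as one sees by treating separately the points where $s_i/\ell_i$ is small. Finally,
\[
\rho^\nu\ell_i^{-2-\nu}\le\rho^\nu a^{-2-\nu}\le\lambda^\nu\jr^{-2}.
\]
So for small $\lambda$ the lemma follows from (\ref{g0}).
\end{proof}

We fix $\alpha_0$ and $\lambda$. For $j\ge2$ we have $|\nabla^jD_i|\le C_j\ell_i^{2-j}$. Together with (\ref{Di}), this gives
\begin{equation}\label{symbol}
|\nabla^j\sigma|\le C_j\sigma^{1-j},\qquad|\nabla^ju|\le C_j\sigma^{-j}\qquad(j\ge0).
\end{equation}
Thus $(X,g_1,h_1)$ is bounded and $G$-invariant, and $\Ric^{h_1}$ is uniformly positive on every set of the form $\{\sigma\le C\rho\}$.

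\section{Cutting out a convex domain}\label{sec:domain}
Put $z_j=ax_j/\rho$.

\begin{prop}\label{domain}
There are $\varepsilon_0>0$ and a closed $G$-invariant domain $W=W_0\times S^1$ in $X$, where $W_0\subset B\times\R^{k+1}$, with the following properties.
\begin{itemize}
\item[(a)] There is an $O(k)$-equivariant diffeomorphism $W_0\cong B\times\R^k\times[0,\infty)$ that commutes with the projections to $B$ up to an invariant homotopy.
\item[(b)] If $|z_j|\le\varepsilon_0$ for three values of $j$ at a point of $W$, then $f<\rho$ at that point.
\item[(c)] $W$ has a $G$-invariant weighted metric $(g_2,h_2)$ that is equivalent to $(g_1,h_1)$, equals it outside some set $\{\sigma\le C\rho\}$, satisfies (\ref{margin}), and makes $\partial W$ uniformly convex.
\end{itemize}
\end{prop}
\begin{proof}
Choose three smooth functions of one variable as follows. All their isolated maxima are nondegenerate, and their derivatives are nonzero on the open intervals where they are said to increase or decrease.
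\begin{itemize}
\item $\chi$ is even, decreases from $1$ to $0$ on $[0,1]$, and vanishes on $[1,\infty)$.
\item $\phi$ vanishes on $(-\infty,1]$, increases to $7/2$ on $[1,2]$, decreases to $3$ on $[2,3]$, and is constant afterwards.
\item $\zeta$ increases from $0$ to $1/2$ on $[0,1]$, decreases to $-J$ on $[1,2]$, and is constant afterwards.
\end{itemize}
The functions $e_\pm=\phi(\pm w)\chi(f/\rho)$ are supported in disjoint thin tubes about the two ends of the axis. Put
\[
\omega=e_++\zeta(e_-),\qquad F=\omega+\sum_j\chi(z_j),\qquad X_t=\{F\le t\},\qquad W=X_{11/4}.
\]
Thus the fiber of $W_0$ over a typical point of $B$ is the complement of the upper tube, while over the sets $B_I$, $I\in\mathcal I$, it lies inside the lower tube.

Choose $\varepsilon_0$ with $\chi(\varepsilon_0)>11/12$. At a point as in (b) we have $\omega<0$, so $e_->0$ and $f<\rho$. This proves (b).

By $(*)$, at a critical point of $F$ each $\chi(z_j)$ equals $0$ or $1$, and $d\omega=0$. The critical values of $\omega$ are $-J$, $0$, $1/2$, $3$ and $7/2$. Hence those of $F$ lie in $\frac12\mathbb Z$.

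We prove (a). The set $\{e_-\ge2\}\subset\R^{k+1}$ is equivariantly a half-space. The region between $\{e_-=2\}$ and $\{e_+=2.9\}$ is an equivariant product $\R^k\times[0,1]$, as is clear in the half-plane $\R^{k+1}/O(k)$. We can take the segments of this product transverse to the positive levels of $e_\pm$, and tangent to the spheres $r=const$ for large $r$.

Along each open segment, $\omega$ has positive derivative outside the interval where $-1/8<\omega<5/8$. Deform $\omega$ on these intervals, within the same range of values, until its derivative is positive there too. At the same time deform the factor $\rho/a$ in the definition of $z_j$ to the constant $\lambda$. By $(*)$, the number $11/4$ remains a regular value of $F$, and of its restrictions to the compact sets $r=const$ for large $r$. So the deformation is induced by an equivariant isotopy. It carries $W_0$ to the union of $B\times\{e_-\ge2\}$ and the region under a graph over $B\times\R^k$. This proves (a).

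To prove (c) we descend from $X$ to $W$ through the finitely many critical values $t\ge3$. The critical points at level $t$ lie in the intersections $Y$ of $X_{t+1/4}$ with the following sets:
\[
\begin{array}{lcl}
\{z_j=0\ (j\in I),\ e_-<1\},&&|I|=t,\\
\{z_j=0\ (j\in I),\ e_-=1\},&&|I|=t-1/2,\\
\{z_j=0\ (j\in I),\ v=0,\ w>2\},&&|I|=t-3,\\
\{z_j=0\ (j\in I),\ v=0,\ w=2\},&&|I|=t-7/2 .
\end{array}
\]
For fixed $t$ these $Y$ are disjoint properly embedded submanifolds, transverse to $\partial X_{t+1/4}$. All have codimension $\ge3$ and contain the $S^1$-factor. On each of them $F\ge t$, and $F$ has a nondegenerate maximum in the normal directions.

Choose an invariant gradient-like field for $-F$ that points out of thin tubes about the $Y$. Its flow identifies the complement of these tubes in $X_{t+1/4}$, with corners rounded, with $X_{t-1/4}$.

All these objects are bounded. Indeed, outside a compact set, $F$ is locally one of finitely many fixed functions of $f/\rho$ and the $z_j$, and the variables on which it actually depends are uniformly independent in $\hat g_1$. Moreover, if $F>5/2$, then either $\omega>1/2$ or three of the $|z_j|$ are less than $1$. In both cases $\sigma\le C\rho$. So everything takes place where $\Ric^{h_1}$ is uniformly positive, and finitely many applications of Proposition~\ref{drill} give (c).
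\end{proof}

\section{Twisting the bundle}\label{sec:twist}
In this section we prove the following.

\begin{prop}\label{twist}
The manifold $V=E\times[0,\infty)$ has a weighted metric $(\bar g,\bar h)$, bounded for some scale $\rho$, such that $\bar h\le C\rho$, the boundary is uniformly convex, and $\Ric^{\bar h,2}$ is positive everywhere and uniformly positive on a uniform neighborhood of $\partial V$.
\end{prop}

\subsection*{Choosing a connection}
Over the $2$-skeleton of $\mathcal K$ the bundle $\xi$ has $k-2$ orthonormal sections. Extend them to a neighborhood, and choose a metric connection over $\mathcal U$ for which they are parallel near the $2$-skeleton.

Let $\Theta$ be a smooth monotone function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and let $\varepsilon_1>0$ be small. Define a $G$-invariant map $S\colon X\to\mathcal K$ coordinatewise, as follows. Suppose a coordinate of the base point $y\in B$ lies in a lattice interval $[t_0,t_1]$ whose midpoint is given by $x_j=0$. Replace that coordinate by
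\[
t_0+(t_1-t_0)\,\Theta\big(ax_j/(\varepsilon_1\sigma)\big).
\]
Since $\sigma\le a$, the map $S$ is smooth for small $\varepsilon_1$. It is linearly homotopic in $\mathcal K$ to the projection onto $B$, and $|\nabla^jS|\le C_j\sigma^{-j}$ by (\ref{symbol}). Hence the curvature $\Omega$ of the connection induced on $S^*\xi$ satisfies
\begin{equation}\label{Omega}
|\nabla^j\Omega|\le C_j\sigma^{-2-j},
\end{equation}
in $g_1$ and also in $g_2$.

Suppose that $S$ takes a point of $W$ outside the $2$-skeleton. Then $a|x_j|<\varepsilon_1\sigma$ for all $j$ in some triple $I$. For small $\varepsilon_1$, property $(*)$ gives $I\in\mathcal I$ and $D_I^{1/2}\le C\varepsilon_1\sigma\le s_I/2$. So $\sigma\le s_I\le2\rho$ and $|z_j|\le2\varepsilon_1\le\varepsilon_0$ for $j\in I$. By Proposition~\ref{domain}(b), $f<\rho$. We conclude that
\begin{equation}\label{O2}
\text{on }W\cap\{f\ge\rho\}\text{ the connection reduces to }O(2).
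\end{equation}

Let $V$ be the quotient of the orthonormal frame bundle of $S^*\xi\to W_0$ by the diagonal action of $O(k)$. An invariant homotopy of $S$ does not change $V$. So $V\cong E\times[0,\infty)$ by Proposition~\ref{domain}(a). Off the axis, $V$ is the unit sphere bundle of $S^*\xi$ over the orbit space $Q=W/G$.

\subsection*{Narrowing the spheres}
By $G$-invariance, off the axis
\[
g_2=g_Q+f_2^2\,ds^2_{k-1}+c_2^2\,d\theta^2,
\]
where $f_2$ and $c_2$ are functions on $Q$ comparable to $f$ and $\rho$. We now make the spheres small without creating a singularity on the axis.

Let $\eta>0$ be small. Let $\vartheta(x)$ equal $1$ near $0$, decrease to $1-\eta$, stay constant until $x=1/2$, and return to $1$ on $[1/2,1]$ with $0\le\vartheta'\le C\eta$. Set $\vartheta=1$ for $x\ge1$. Define $\Psi$ by $x\Psi'/\Psi=\vartheta$ and by $\Psi(x)=x$ near $0$. Then $\Psi$ is increasing, $\Psi\le x$, and $\Psi=\delta x$ for $x\ge1$. For fixed $\eta$, the number $\delta$ can be made arbitrarily small by letting $\vartheta$ drop close to $0$. Also
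\[
x^2\Psi''/\Psi=x\vartheta'+\vartheta^2-\vartheta
\]
is $\le0$ on $(0,1/2]$ and $\le C\eta$ on $[1/2,1]$.

Let $g_3$ be obtained from $g_2$ by replacing $f_2$ with $f_3=\rho\Psi(x)$, where $x=f_2/\rho$. This metric is smooth. Its tensor $\Ric^{h_2}$ is block diagonal, and the blocks, computed on $Q$, are
\begin{align*}
&\Ric_Q-(k-1)\frac{\Hess f_3}{f_3}-\frac{\Hess c_2}{c_2}-\frac{\Hess h_2}{h_2},\\
&(k-2)\big(f_3^{-2}-|d\log f_3|^2\big)-\frac{\Delta f_3}{f_3}-\langle d\log f_3,d\log(c_2h_2)\rangle,\\
&-\frac{\Delta c_2}{c_2}-\langle d\log c_2,d\log(f_3^{k-1}h_2)\rangle .
\end{align*}
Where $x\ge1$, the only change from $g_2$ is that $f_3^{-2}\ge f_2^{-2}$. Where $x\le1$, we use
\begin{align*}
d\log f_3&=\vartheta\,d\log f_2+(1-\vartheta)\,d\log\rho,\\
\frac{\Hess f_3}{f_3}&=\vartheta\frac{\Hess f_2}{f_2}+(1-\vartheta)\frac{\Hess\rho}{\rho}+\frac{x^2\Psi''}{\Psi}(d\log x)^2 .
\end{align*}
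The tensor $\Hess f_2/f_2$ is $O(\rho^{-2})$, being a part of the curvature of $g_2$. The inner products of $d\log f_2$ with $d\log\rho$, $d\log c_2$ and $d\log h_2$ are also $O(\rho^{-2})$, since smooth invariant functions have zero normal derivative on the axis. So each block drops by at most $C\eta\rho^{-2}$, and this happens in a region of uniform positivity. Similarly, the principal curvatures of $\partial W$ drop by at most $C\eta/\rho$.

Fix $\eta$ small. Then $(g_3,h_2)$ satisfies (\ref{margin}) and has uniformly convex boundary, with constants \emph{independent of $\delta$}.

\subsection*{Controlling the error terms}
Fix $L>1$ so that $f\ge L\rho$ implies $f_2\ge\rho$. Let $U$ be the Killing field on the unit sphere $S^{k-1}$ that rotates the first two coordinates. By (\ref{O2}), it defines up to sign a field along the fibers of $V$ over $\{f\ge\rho\}$. Let $\chi_1$ be a cutoff function equal to $0$ on $[0,L]$ and to $1$ on $[2L,\infty)$. For $\delta'>0$ put
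\[
\mu=\chi_1(f/\rho)\,\big(f_3/(\delta'c_2)\big)^2 .
\]
Let $\bar g$ be the metric on $V$ that submerses onto $g_Q$, has the horizontal distribution of our connection, and has the fiber metric below. The weight is $\bar h$:
\begin{equation}\label{fiber}
f_3^2\Big(ds_{k-1}^2-\frac{\mu\,U^\flat\otimes U^\flat}{1+\mu|U|^2}\Big),\qquad
\bar h=(h_2c_2)^{1/2}(1+\mu|U|^2)^{1/4}.
\end{equation}
Here $U^\flat$ and $|U|$ refer to the unit sphere. Near the axis $\mu=0$, and in a local trivialization of $\xi$ the $\bar g$-length of a vector $Y$ is the $g_3$-length of $Y+\mathcal A(Y)^*$. Here $\mathcal A$ is the connection form and the star denotes the action field. So $\bar g$ extends smoothly over the axis. We estimate it in three regions, choosing first $\delta'$ and then $\delta$.

\medskip
\emph{The region $f\ge2L\rho$.} Locally the connection is given by a real $1$-form $\mathcal A$ on $Q$. Put $c=\delta'c_2$ and consider
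\begin{equation}\label{up}
g_Q+f_3^2\,ds_{k-1}^2+c^2(d\theta+\mathcal A)^2 .
\end{equation}
With the appropriate sign of $\mathcal A$, the quotient of (\ref{up}) by the Killing field $Z=U+\partial_\theta$ is $\bar g$. The weight $\bar h$ is a constant multiple of $(h_2|Z|)^{1/2}$.

For $\mathcal A=0$ the metric (\ref{up}) is locally isometric to $g_3$. In this region the logarithmic derivatives of $f_3=\delta f_2$, $c$ and $h_2$ are $O(1/\sigma)$. By O'Neill's formulas and (\ref{Omega}), the form $\mathcal A$ changes $\Ric^{h_2}$ by at most
\[
C\big(c^2|\Omega|^2+c|\nabla\Omega|+c|\Omega|/\sigma\big)\le C\delta'\rho\,\sigma^{-3}\le C\delta'\rho^\nu\sigma^{-2-\nu}.
\]
It changes the second fundamental form of the boundary by at most $Cc|\Omega|\le C\delta'/\rho$. These constants do not depend on $\delta$. Fix $\delta'$ so small that (\ref{margin}) and uniform convexity persist.

By Lemma~\ref{quot}, $\Ric^{\bar h,2}\ge\kappa\rho^\nu\sigma^{-2-\nu}\bar g$. Convexity passes to the quotient, where the second fundamental form is the restriction to horizontal vectors of the one upstairs.

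\medskip
\emph{The region $f\le L\rho$.} Here $\mu=0$, $f_3\le C\delta\rho$, and $\sigma$ is comparable to $\rho$. For a flat connection, $\bar g$ would be the quotient of $g_3$ by $\partial_\theta$, and Lemma~\ref{quot} would give uniform positivity. The curvature of the connection changes $\Ric^{\bar h,2}$ by at most
\[
C\Big(f_3^2|\Omega|^2+f_3\big(|\nabla\Omega|+|\Omega(\nabla\log f_3,\cdot)|+|\Omega|\,|d\log\bar h|\big)\Big).
\]
The form $\Omega$ is pulled back by the smooth invariant map $S$, so on the axis it vanishes on normal vectors. Hence $|\Omega(\nabla\log f_2,\cdot)|\le C\rho^{-3}$, and the same bound holds for $f_3$. The error is therefore $O(\delta\rho^{-2})$. The second fundamental form changes by $O(f_3|\Omega|)=O(\delta/\rho)$. For small $\delta$ we get uniform positivity and uniform convexity off the axis, and by continuity also on it.

\medskip
\emph{The region $L\rho\le f\le2L\rho$.} Rescale so that $\rho=1$ at the point considered. Then $f_3=\delta f_2$, and $\mu=O(\delta^2)$ together with its derivatives. The $A$-tensor of $V\to Q$ and its horizontal divergence are $O(\delta)$. The shape operator of a fiber in a unit horizontal direction $Y$ is $Y(\log f_2)\,\mathrm{Id}+O(\delta^2)$. A unit vertical derivative kills the first term and turns the second into $O(\delta)$. In the same way $\log\bar h=\frac12\log(h_2c_2)+O(\delta^2)$, where each unit vertical derivative of the remainder costs a factor $1/\delta$.

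By~\cite[9.36]{Bes}, the horizontal block of $\Ric^{\bar h,2}$ is within $O(\delta^2)$ of its value for $\mu=0$ and $\Omega=0$, which is uniformly positive. The mixed block is $O(\delta)$, and the vertical block is at least $\kappa\delta^{-2}-C$. The second fundamental form of the boundary is within $O(\delta)$ of its value for $\mu=0$ and $\Omega=0$. So for small $\delta$ we again have uniform positivity and uniform convexity.

\medskip
Fix such a $\delta$. The metric $\bar g$ is complete because $g_Q$ is complete and the fibers are compact. The distance to $\partial V$ is pulled back from $Q$, so $\partial V$ has a uniform collar. The derivative bounds for $(\bar g,\bar h)$ follow from (\ref{Omega}) where $f\le2L\rho$. Elsewhere they follow from those for (\ref{up}), because $|Z|\ge\kappa\rho$ gives $|\nabla^jZ|\le C_j\rho^{-j}|Z|$. Finally,
\[
\bar h^2\le Ch_2(c_2+f_2)\le C\jr^{-11/2}\jr^{1/2}\le C\rho^2 .
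\]
Since $\sigma\le C\rho$ on a uniform neighborhood of $\partial V$, Proposition~\ref{twist} is proved.

\section{Metrics on vector bundles}\label{sec:proofs}
It remains to replace the weight by a sphere.

\begin{prop}\label{cap}
Let $(V,g,h)$ be bounded, of dimension $m\ge4$, with uniformly convex boundary and $h\le C\rho$. Suppose that $\Ric^{h,2}$ is positive, and uniformly positive on a uniform neighborhood of $\partial V$. Let $M$ be obtained from $V\times S^2$ by collapsing the spheres over $\partial V$ to points. Then $M$ admits a complete metric with $\Ric>0$.
\end{prop}
\begin{proof}
The metric $g+R^2ds_2^2$ has $\Ric>0$ exactly when
\begin{equation}\label{two}
R\,\Ric-2\Hess R>0\qquad\text{and}\qquad 1-|\nabla R|^2-R\Delta R>0 .
\end{equation}
Apply Lemma~\ref{collar} with $\varepsilon=0$, and put $R_0=\rho_0t$ in the collar. From (\ref{normal}),
\begin{align*}
\Ric&=K\big((m-1)dt^2+\gamma\big)+O(1),\\
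\Hess R_0/R_0&=K(dt^2-\gamma)+O(1),\\
|\nabla R_0|^2&=1+t^2(K+O(1)).
\end{align*}
The terms $O(1)$ are bounded independently of $K$ on a collar whose width depends on $K$. Hence
\begin{align*}
\Ric^{R_0,2}&=K\big((m-3)dt^2+3\gamma\big)+O(1),\\
1-|\nabla R_0|^2-R_0\Delta R_0&=t^2\big((m-3)K+O(1)\big).
\end{align*}
Fix $K$ large. Then $R_0$ satisfies (\ref{two}) on a uniform collar. Moreover, $g+R_0^2ds_2^2$ extends to a smooth metric with $\Ric>0$ at $t=0$.

For small $\epsilon>0$ the function $R_1=\epsilon h$ satisfies (\ref{two}) everywhere, since $h\le C\rho$ gives $|\nabla R_1|^2+R_1|\Delta R_1|=O(\epsilon^2)$. To join the two, choose a smooth concave $\psi$ with $\psi(x)=x$ near $0$ and $\psi=1$ for $x\ge2$. Put
\[
R=R_1\psi(x),\qquad x=R_0/R_1 .
\]
Then $R=R_0$ near $\partial V$, and $R=R_1$ outside the set $\{x\le2\}$, on which $t=O(\epsilon)$.

On that set, $R$ is a concave function of $(R_0,R_1)$, homogeneous of degree one. Its partial derivatives are $p_0=\psi'\in[0,1]$ and $p_1=\psi-x\psi'\in[0,2(1-p_0)]$. So
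\[
R=p_0R_0+p_1R_1,\qquad\Hess R\le p_0\Hess R_0+p_1\Hess R_1 ,
\]
which gives the first inequality in (\ref{two}). We also have $0\le R_0-R\le(1-p_0)R_0$, $R\le R_1$, and $|\nabla R|^2\le p_0|\nabla R_0|^2+4(1-p_0)|\nabla R_1|^2$. Therefore
\begin{align*}
1-|\nabla R|^2-R\Delta R\ \ge\ &p_0\big(1-|\nabla R_0|^2-R_0\Delta R_0\big)\\
&+(1-p_0)\big(1-4|\nabla R_1|^2-2R_1|\Delta R_1|-R_0|\Delta R_0|\big).
\end{align*}
The last bracket is $1-O(\epsilon^2)$, so the second inequality in (\ref{two}) holds too. The metric is complete because $M\to V$ is proper and does not increase distances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{cap} to the weighted manifold $V=E\times[0,\infty)$ of Proposition~\ref{twist}. The resulting manifold is $E\times\R^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The manifold $E\times\R^{p-3}$ is the total space of a bundle of rank at least $180$, so Theorem~\ref{main} applies to it.
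\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
A bundle of rank $k\ge n+3$ over an $n$-manifold has three independent sections. Its total space is therefore $E\times\R^3$, where $E$ has rank $k-3\ge180$.
\end{proof}

\appendix
\section{Existence of the local model}
The notation here is independent of that in sections~\ref{sec:metric}--\ref{sec:proofs}.

\begin{lem}\label{model}
Let $c\ge3$, $l\ge1$ and $m=c+l$. There are $x_0,\alpha>0$ and a weighted metric
\[
A(|x|)^2|dx|^2+b(|x|)^2|dz|^2,\qquad H(|x|)
\]
on $\{(x,z)\in\R^c\times\R^l:|x|\ge x_0\}$ that has $\Ric^H>0$ and strictly convex boundary, and satisfies $A=b=e^u$, $H=e^{-(m-2)u}$ with $u=\alpha|x|^{-1/2}$ for large $|x|$.
\end{lem}
\begin{proof}
Put $y=\log|x|$ and $a=|x|A$, so that the metric is $a^2(dy^2+ds^2_{c-1})+b^2|dz|^2$. Let $p,\beta,\eta$ be the $y$-derivatives of $\log a$, $\log b$, $\log H$, and put $\mu=l\beta+\eta$ and $Z=(c-2)p+\mu$. Let a dot denote $d/dy$. The eigenvalues of $a^2\Ric^H$ in the radial, spherical and flat directions are
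\begin{equation}\label{eig}
-(c-1)\dot p-\dot\mu+p\mu-l\beta^2-\eta^2,\qquad-\dot p+c-2-pZ,\qquad-\dot\beta-\beta Z .
\end{equation}
We construct an outer piece and an inner piece, and then join them.

\emph{The outer piece.} With $\Lambda_1$ as in Lemma~\ref{collar}, take
\[
\beta=-\tfrac\alpha2e^{-\Lambda_1(y)/2},\qquad p=1+\beta,\qquad\eta=-(m-2)\beta .
\]
For $y\ge2$ this is the required conformal metric, and for $y\le1$ the triple $(p,\beta,\eta)$ is constant. We have $Z=c-2$ and $0\le\dot\beta\le-\beta/2$. The last two entries of (\ref{eig}) equal $-\dot\beta-(c-2)\beta\ge|\beta|/2$, and the first is smaller by $(m-1)(m-2)\beta^2$. So all three are positive if $\alpha$ is small.

\emph{The inner piece.} Here we use arclength $s\in[s_0,1]$, and primes denote $d/ds$. Choose a positive function $a_*$ with
\[
a_*=s\ \text{ near }s=1,\qquad a_*'(s_0)<0,\qquad(c-1)a_*''/a_*<1/(8s^2).
\]
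It exists for small $s_0$. Indeed, if $e=sa_*'/a_*$, then $s^2a_*''/a_*=se'+e^2-e$, and we may let $e$ increase, slowly in $\log s$, from a slightly negative value to $1$. Put
\[
a=p_0a_*,\qquad H=\sqrt s,\qquad b'/b=-\varepsilon s^{c-2}/a_*^{c-1},
\]
where $p_0,\varepsilon>0$ are small. The radial eigenvalue of $\Ric^H$ is
\[
-(c-1)a_*''/a_*+1/(4s^2)+O(\varepsilon)>0.
\]
The spherical one is $(c-2)/(p_0a_*)^2+O(1)>0$. With $V=a_*^{c-1}\sqrt s$, the flat one is
\[
-(Vb'/b)'/V-l(b'/b)^2=\varepsilon(c-\tfrac32)s^{c-5/2}/V+O(\varepsilon^2)>0 .
\]
The boundary $s=s_0$ is strictly convex because $a',b'<0$ there. Near $s=1$ the triple $(p,\beta,\eta)$ has the constant value $(p_0,-\varepsilon p_0,p_0/2)$.

\emph{Joining the pieces.} Both constant triples lie in the open set
\[
\mathcal S=\{p>0,\ \mu>0,\ \beta<0,\ p\mu>l\beta^2+(\mu-l\beta)^2,\ pZ<c-2\}.
\]
For fixed $\mu>0$, the quantity $l\beta^2+(\mu-l\beta)^2$ decreases to $\mu^2$ as $\beta$ increases to $0$. Hence $\mathcal S$ projects, with intervals as fibers, onto the connected plane region $\{0<\mu<p,\ (c-2)p^2+p\mu<c-2\}$. So $\mathcal S$ is connected.

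Join the two triples by a smooth path in $\mathcal S$ that is constant near its ends. For constant triples in $\mathcal S$ the entries of (\ref{eig}) are positive. They stay positive if the path is traversed slowly enough in $y$. Continue the outer piece inward along this path. At the end of the path the weighted metric agrees with the inner piece near $s=1$, up to a homothety and constant factors in $b$ and $H$. Attaching the inner piece completes the construction.
\end{proof}

\end{document}
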